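\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\def\R{\mathbb{R}}
\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\e{\varepsilon}
\def\l{\lambda}
\def\o{\omega}
\def\s{\sigma}
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\H{\mathcal{H}}
\def\m{\mathfrak{m}}
\def\capa{\operatorname{cap}}
\def\Capa{\operatorname{Cap}}

\begin{document}

\title[Limits of Besov capacities]{Limits of Besov capacities of arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the limits of the normalized Besov capacity
$$J_{p,q}(\a,E)=[\a(1-\a)q]^{p/q}\capa(E;B^\a_{p,q}),\quad 1\le q\le\infty,$$
for every set $E\subset\R^n$. If $1\le p<n$, then the limit as $\a\to1$ exists and equals the least Sobolev capacity of $E\setminus N$, where $N$ runs over the sets of Hausdorff dimension at most $n-p$. For $p=n$ and bounded $E$ we obtain the exact asymptotics, which depends only on whether $E$ has positive dimension. As $\a\to0$, the limit exists for all $1\le p<\infty$ and equals $2n^p\lim_{d\to n-}\H^d_\infty(E)$, where $\H^d_\infty$ is the Hausdorff content.
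\end{abstract}

\maketitle

\section{Introduction}

Let $1\le p<\infty$, and let $W^1_p(\R^n)$ be the usual Sobolev space, with weak derivatives denoted by $D_kf$. The partial moduli of continuity of a function $f$ are
$$
\o_k(f;t)=\sup_{0\le h\le t}\|f(\cdot+he_k)-f\|_p\qquad(k=1,\dots,n).
$$
For $0<\a<1$ and $1\le q\le\infty$, the Besov space $B^\a_{p,q}(\R^n)$ is formed by those $f\in L^p(\R^n)$ for which the seminorm
$$
\|f\|_{b^\a_{p,q}}=\sum_{k=1}^n\|f\|_{b^\a_{p,q;k}},\qquad
\|f\|_{b^\a_{p,q;k}}=\big\|t^{-\a}\o_k(f;t)\big\|_{L^q((0,\infty),\,dt/t)},
$$
is finite. Bourgain, Brezis and Mironescu \cite{BBM} showed that suitably normalized fractional seminorms converge to the Sobolev seminorm as $\a\to1$. Maz'ya and Shaposhnikova \cite{MS} showed that the $L^p$-norm appears in the same way as $\a\to0$. Our subject is the corresponding question for capacities.

For a compact set $K\subset\R^n$ put
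$$
\capa(K;W^1_p)=\inf\Big(\sum_{k=1}^n\|D_kf\|_p\Big)^p,\qquad
\capa(K;B^\a_{p,q})=\inf\|f\|^p_{b^\a_{p,q}},
$$
the infima being taken over all $f\in C_0^\infty(\R^n)$ with $f\ge1$ on $K$. Every capacity in this paper is extended in the standard way: first to open sets $G$, as the supremum over compact $K\subset G$, and then to arbitrary sets $E$, as the infimum over open $G\supset E$. The second step does not change the values on compact sets. We write
$$
J_{p,q}(\a,E)=[\a(1-\a)q]^{p/q}\capa(E;B^\a_{p,q}).
$$
If $q=\infty$, all normalizing factors raised to the power $1/q$ are read as $1$.

Kolyada \cite{K} proved for $q<\infty$ that
\begin{align}
\lim_{\a\to1-}J_{p,q}(\a,E)&=\capa(E;W^1_p)&&\text{if $E$ is open and }1\le p<n,\label{K1}\\
\lim_{\a\to0+}J_{p,q}(\a,E)&=2n^p|E|&&\text{if $E$ is compact}.\label{K0}
\end{align}
He also gave a compact set for which \eqref{K1} is false and an open set for which \eqref{K0} is false.

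Later work on \eqref{K1} uses the Gagliardo seminorm. For $p=2$, Cinti, Ognibene and Ruffini \cite[Proposition 1.2]{COR} obtained the upper estimate for compact sets and the equality for closures of bounded Lipschitz open sets. For $1<p<n$, Focardi \cite[Section 3]{F} recently obtained the upper estimate for bounded sets, and the equality for those which have the same $p$-capacity as their interior. For $p=q=1$, Ponce and Spector \cite{PS} compared the capacity with the Hausdorff content up to multiplicative constants. Besov capacities with an infinite index were studied by Milman and Xiao \cite{MX}. One-sided discontinuities related to the failure of \eqref{K1} are known for Riesz capacities (see \cite{CL}) and for the eigenvalues of the $p$-Laplacian as functions of $p$ (see \cite{Li,DM}).

These results do not say whether the limits exist for a general set, or what replaces the right-hand sides of \eqref{K1} and \eqref{K0}. We answer both questions, with no assumption on the set. Let $\H^d_\infty(E)$ be the infimum of $\sum l_i^d$ over all countable coverings of $E$ by cubes with edges parallel to the axes and edge lengths $l_i$. Let $\dim E$ be the Hausdorff dimension, with $\dim\emptyset=0$.

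Section 2 contains the lemmas on which the proofs rest.

The main theorem is proved in Section 3. It asserts that for $1\le p<n$, $1\le q\le\infty$ and \emph{every} $E\subset\R^n$
\begin{equation}\label{I1}
\lim_{\a\to1-}J_{p,q}(\a,E)=\min\{\capa(E\setminus N;W^1_p):\ \dim N\le n-p\}.
\end{equation}
Thus sets of dimension $n-p$, on which the known counterexamples are based, are the only obstruction to \eqref{K1}. We deduce \eqref{K1} for a large class of sets which may have empty interior; for $n-1<p<n$ it includes all connected sets. We also prove \eqref{I1} for the Gagliardo seminorm.

For $p>n$ all the capacities vanish when $\a>n/p$, by dilation. For $p=n\ge2$ and bounded open sets, both sides of \eqref{K1} are zero \cite[Remark 3.3]{K}. In Section 4 we find the leading term in this case: for every bounded set of positive dimension,
$$
J_{n,q}(\a,E)\sim C_{n,q}(1-\a)^{n-1}\qquad(\a\to1-).
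$$
The constant does not depend on $E$. It is given by a one-dimensional extremal problem, which we solve in closed form for $q=n$ and $q=\infty$.

In Section 5 we show that for $1\le p<\infty$, $1\le q\le\infty$ and \emph{every} $E\subset\R^n$
$$
\lim_{\a\to0+}J_{p,q}(\a,E)=2n^p\lim_{d\to n-}\H^d_\infty(E).
$$

\section{Auxiliary propositions}

The exponents $p,q$ are fixed, and we write $J$ for $J_{p,q}$. Put
$$
[f]_{\a,k}=[\a(1-\a)q]^{1/q}\|f\|_{b^\a_{p,q;k}},\qquad [f]_\a=\sum_k[f]_{\a,k},\qquad \o(f;t)=\sum_k\o_k(f;t).
$$
Then $\|f(\cdot+h)-f\|_p\le\o(f;|h|)$. We have the elementary estimates
\begin{equation}\label{elem}
\o_k(f;t)\le t\|D_kf\|_p,\quad \o_k(f;t)\le2\|f\|_p,\quad \o_k(f;t)\le2^{1/p}\|f\|_p\ \text{ if }f\ge0.
\end{equation}
Let $\varphi\ge0$ be a smooth function with integral $1$ supported in the unit ball, and let $M_tf$ be the convolution of $f$ with $t^{-n}\varphi(\cdot/t)$. For $0<\d<1$ set
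$$
T_\d f=\min\{1,\ (f-\d)_+/(1-\d)\}.
$$
Clearly,
$$
[M_tf]_\a\le[f]_\a,\qquad [T_\d f]_\a\le\frac{[f]_\a}{1-\d},\qquad [\max(f,g)]_\a\le[f]_\a+[g]_\a.
$$

We shall repeatedly use the Kolmogorov--Riesz theorem in the following form. If $0\le f_\nu\le1$ and $\sup_\nu\o(f_\nu;t)\to0$ as $t\to0$, then a subsequence of $\{f_\nu\}$ converges almost everywhere to some $f$. Along this subsequence, $\o_k(f;t)\le\varliminf\o_k(f_\nu;t)$ by Fatou's lemma, and for each $t$ the functions $M_tf_\nu$ converge to $M_tf$ locally uniformly, together with all derivatives.

\begin{lem}\label{NORMS}
Let $f\in L^p(\R^n)$ and $0<\a<1$.

{\rm(i)} For all $t>0$ and all $k$,
$$
\o_k(f;t)\le\theta(\a)\,t^\a[f]_{\a,k},\qquad\theta(\a)=\min\Big\{(1-\a)^{-1/q},\ \frac{2\a^{-1/q}}{1+\a}\Big\}.
$$
Here $\theta(\a)\le3$, and $\theta(\a)\to1$ both as $\a\to0$ and as $\a\to1$.

{\rm(ii)} If $\a p<n$ and $p_\a=np/(n-\a p)$, then
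$$|\{|f|>y\}|\le(6p_\a[f]_\a/y)^{p_\a}\qquad(y>0).$$

{\rm(iii)} If $\a<\b\le1$ and $\o_k(f;t)\le\min(a_kt^\b,b_k)$ for all $t$ and $k$, then
$$
[f]_\a\le\Big(\frac{\b(1-\a)}{\b-\a}\Big)^{1/q}\sum_ka_k^{\a/\b}b_k^{1-\a/\b}.
$$
\end{lem}
\begin{proof}
Part (i) is trivial for $q=\infty$. For $q<\infty$ it is \cite[Lemmas 2.5 and 2.6]{K} with the larger index equal to $\infty$. Part (ii) follows from (i) and \cite[Lemma 2.8]{K}, which is the same inequality with $2\|f\|_{b^\a_{p,\infty}}$ in place of $6[f]_\a$. For (iii), split the $k$th integral at the point where $a_kt^\b=b_k$.
\end{proof}

Denote by $\A(E)$ the class of all $f\in L^p(\R^n)$ such that $0\le f\le1$ and $f=1$ almost everywhere on some open set containing $E$. This class is invariant under $T_\d$.

\begin{lem}\label{ADM}
If $\a p<n$, then $J(\a,E)^{1/p}=\inf\{[f]_\a:f\in\A(E)\}$ for every $E\subset\R^n$, where $\inf\emptyset=\infty$.
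\end{lem}
\begin{proof}
Let $f\in\A(E)$ be equal to $1$ almost everywhere on an open set $G\supset E$, and let $K\subset G$ be compact. For small $t$ the function $u=M_tf\in C^\infty\cap W^1_p$ equals $1$ on $K$. Multiplying by cutoff functions, we get $u_j\in C_0^\infty$ with $u_j=1$ on $K$ and $u_j\to u$ in $W^1_p$. By \eqref{elem} and Lemma \ref{NORMS}(iii), $[u_j-u]_\a\to0$. Hence $J(\a,K)^{1/p}\le[f]_\a$, and therefore $J(\a,E)^{1/p}\le J(\a,G)^{1/p}\le[f]_\a$.

Conversely, let $G\supset E$ be open and $J(\a,G)<\infty$. Exhaust $G$ by increasing compact sets $K_\nu$, and take $f_\nu\in C_0^\infty$ with $f_\nu\ge1$ on $K_\nu$ and $[f_\nu]_\a\le J(\a,G)^{1/p}+1/\nu$. By Lemma \ref{NORMS}(ii), the functions $T_\d f_\nu$ are bounded in $L^p$. By Lemma \ref{NORMS}(i), a subsequence of them converges almost everywhere to some $f$. Fatou's lemma gives $f\in\A(G)$ and $[f]_\a\le J(\a,G)^{1/p}/(1-\d)$.
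\end{proof}

\begin{lem}\label{COVER}
Let $0<\b\le1$, $d=n-\b p>0$ and $0<\d\le1$. If $E$ is covered by cubes $Q_i$ with edge lengths $l_i$ and $\sum l_i^d<\infty$, then there is $g\in\A(E)$ such that
$$
\|g\|_p^p\le(1+\d)^n\sum l_i^n,\qquad \o_k(g;t)^p\le c\,t^{\b p}\sum l_i^d,
$$
where $c=c(n,p,\d)$. Consequently, if $p\le n$ and $\dim N\le n-p$, then
\begin{equation}\label{null}
J(\a,E)=J(\a,E\setminus N)\qquad(0<\a<1,\ E\subset\R^n).
\end{equation}
\end{lem}
\begin{proof}
Take functions $0\le g_i\le1$ which equal $1$ near $\overline Q_i$, vanish outside the concentric cube $(1+\d)Q_i$, and have Lipschitz constant at most $c/l_i$. For $g=\sup_i g_i$ the first estimate is clear, and
$$
\o_k(g;t)^p\le\sum_i\o_k(g_i;t)^p\le c\sum_il_i^n\min(1,t/l_i)^p\le c\,t^{\b p}\sum_il_i^d.
$$
To prove \eqref{null}, choose $\b\in(\a,1)$. Then $d>\dim N$, so $N$ has coverings with arbitrarily small $\sum l_i^d$. By Lemma \ref{NORMS}(iii), there are $g\in\A(N)$ with arbitrarily small $[g]_\a$. If $f\in\A(E\setminus N)$, then $\max(f,g)\in\A(E)$. It remains to apply Lemma \ref{ADM}.
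\end{proof}

The next estimate is a variant of the classical covering argument which bounds Hausdorff content by capacity (cf. \cite[Chapter 5]{AH}).

\begin{lem}\label{OSC}
Let $0<\b\le1$, $d>0$ and $\gamma=d-n+\b p>0$. Suppose that $f\in L^p(\R^n)$ and $\o(f;s)\le As^\b$ for $0<s\le2t$. Then for every $\l>0$
$$
\H^d_\infty\Big(\Big\{x:\ \sup_{j\ge0}|M_{2^{-j}t}f(x)-M_tf(x)|>\l\Big\}\Big)\le c\,(A/\l)^p\,t^\gamma,
$$
where $c$ does not depend on $f,A,\l,t$.
\end{lem}
\begin{proof}
Put $t_j=2^{-j}t$ and $\l_j=c_0\l2^{-j\gamma/(2p)}$, with $c_0$ chosen so that $\sum_{j\ge0}\l_j=\l$. The set in question lies in the union of the sets
$$Z_j=\{x:|M_{t_{j+1}}f(x)-M_{t_j}f(x)|>\l_j\}.$$
For $x\in Z_j$, Jensen's inequality gives
$$
\l_j^p\le c\,t_j^{-2n}\int_{|h|<2t_j}\int_{B(x,t_j)}|f(y+h)-f(y)|^p\,dy\,dh .
$$
Summing over disjoint balls, we see that a $2t_j$-separated subset of $Z_j$ has at most $c\,A^p\l_j^{-p}t_j^{\b p-n}$ points. The cubes of edge $4t_j$ centered at the points of a maximal such subset cover $Z_j$. Thus $\H^d_\infty(Z_j)\le c\,(A/\l)^pt^\gamma2^{-j\gamma/2}$, and we sum over $j$.
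\end{proof}

The following lemma shows how much of the condition ``$f_\nu=1$ near $E$'' survives as $\a\to1$. Note that the neighborhoods of $E$ may shrink arbitrarily fast.

\begin{lem}\label{KEY}
Let $p\le n$ and $\a_\nu\to1-$. Suppose that $f_\nu\in\A(E)$, $\sup_\nu[f_\nu]_{\a_\nu}<\infty$, and $f_\nu\to f$ almost everywhere. Then the set
$$
N=\{x\in E:\ M_{2^{-j}}f(x)\not\to1\ \text{as }j\to\infty\}
$$
satisfies $\dim N\le n-p$.
\end{lem}
\begin{proof}
Fix $d>n-p$ and choose $\b\in(0,1)$ with $\gamma=d-n+\b p>0$. By Lemma \ref{NORMS}(i), there is $A$ such that $\o(f_\nu;s)\le As^\b$ for $0<s\le1$ and all large $\nu$. For $j\ge1$ let
$$
N_j=\{x\in E:\ |x|\le j,\ M_{2^{-j}}f(x)<1-2/j\}.
$$
Fix $j$. By locally uniform convergence, we can choose $\nu$ so large that $M_{2^{-j}}f_\nu<1-1/j$ on $N_j$. On the other hand, for each $x\in E$ we have $M_sf_\nu(x)=1$ for all small $s$. Lemma \ref{OSC}, applied to this $f_\nu$ with $t=2^{-j}$ and $\l=1/j$, gives
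$$
\H^d_\infty(N_j)\le c\,A^pj^p2^{-j\gamma}.
$$
Since $f\le1$, we have $N\subset\bigcup_{j\ge m}N_j$ for every $m$. Hence $\H^d_\infty(N)=0$.
\end{proof}

Our last lemma is an application of Choquet's strong subadditivity argument \cite{Ch}. We give the proof because we need the exact constant, also for $p=1$.

\begin{lem}\label{CHOQUET}
Let $H$ be a norm on $\R^n$, let $\E(u)=\int H(\nabla u)^p\,dx$, and let $\capa_\E$ be the capacity defined by $\E$. If $f\in L^p(\R^n)$ and $\E(M_tf)\le L$ for all $t>0$, then
$$
\capa_\E\big(\{x:\ M_{2^{-j}}f(x)\to1\}\big)\le L.
$$
\end{lem}
\begin{proof}
Fix $0<\d<1$. The set in question is covered by the increasing compact sets
$$
K_m=\{x:\ |x|\le m,\ M_{2^{-j}}f(x)\ge1-\d\ \text{for all }j\ge m\}.
$$
Cutting off $M_{2^{-m}}f/(1-\d)$, we get $c_m:=\capa_\E(K_m)\le L(1-\d)^{-p}$. Choose $u_m\in C_0^\infty$ with $u_m>1$ on $K_m$ and $\E(u_m)<c_m+\d2^{-m}$, and put $w_m=\max(u_1,\dots,u_m)$.

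By mollification, $\E(u)\ge\capa_\E(K)$ for every compactly supported Lipschitz function $u$ with $u>1$ on a compact set $K$. Therefore
$$
\E(w_m)=\E(w_{m-1})+\E(u_m)-\E(\min(w_{m-1},u_m))\le\E(w_{m-1})+\E(u_m)-c_{m-1}.
$$
By induction, $\E(w_m)\le c_m+\d$. The open set $G=\bigcup_m\{w_m>1\}$ contains all $K_m$, and each compact subset of $G$ lies in one of the sets $\{w_m>1\}$. Thus $\capa_\E(G)\le L(1-\d)^{-p}+\d$. Let $\d\to0$.
\end{proof}

\section{The limit as $\a\to1$}

For $1\le p<n$ and $E\subset\R^n$ define
$$
\capa_*(E;W^1_p)=\inf\{\capa(E\setminus N;W^1_p):\ \dim N\le n-p\}.
$$
The infimum is attained at the union of a minimizing sequence of sets $N$.

\begin{teo}\label{MAIN}
Let $1\le p<n$ and $1\le q\le\infty$. For every set $E\subset\R^n$,
\begin{equation}\label{main}
\lim_{\a\to1-}J_{p,q}(\a,E)=\capa_*(E;W^1_p),
\end{equation}
the value $+\infty$ being allowed.
\end{teo}
\begin{proof}
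We begin with the upper estimate, which combines \eqref{null} with the truncation used in \cite{K}. Let $\dim N\le n-p$, and let $G\supset E\setminus N$ be an open set of finite Sobolev capacity. Fix $0<\d<1$ and $S>\capa(G;W^1_p)^{1/p}$. For each compact $K\subset G$ there is $f\in C_0^\infty$ with $f>1$ on $K$ and $\sum\|D_kf\|_p<S$. Then $T_\d f\in\A(K)$. By the Sobolev inequality, $\|T_\d f\|_p\le|\{f>\d\}|^{1/p}\le b$, where $b$ is independent of $K$. Lemmas \ref{ADM} and \ref{NORMS}(iii) and H\"older's inequality give
$$
J(\a,K)^{1/p}\le\sum_k\Big(\frac{\|D_kf\|_p}{1-\d}\Big)^\a(2b)^{1-\a}\le\Big(\frac S{1-\d}\Big)^\a(2nb)^{1-\a}.
$$
The same bound then holds for $J(\a,G)^{1/p}$ and, by \eqref{null}, for $J(\a,E)^{1/p}$. Letting $\a\to1$, and then taking the infimum over $\d,S,G,N$, we obtain
$$
\varlimsup_{\a\to1-}J(\a,E)\le\capa_*(E;W^1_p).
$$

We turn to the lower estimate. Suppose that $\Lambda=\varliminf_{\a\to1-}J(\a,E)^{1/p}$ is finite. By Lemma \ref{ADM}, there are $\a_\nu\to1$ and $f_\nu\in\A(E)$ with $[f_\nu]_{\a_\nu}\to\Lambda$. Fix $0<\d<1$ and put $g_\nu=T_\d f_\nu\in\A(E)$. Since $p_{\a_\nu}\le np/(n-p)$, Lemma \ref{NORMS}(ii) shows that $\{g_\nu\}$ is bounded in $L^p$. After passing to a subsequence, we have $g_\nu\to g\in L^p$ almost everywhere and
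$$
[g_\nu]_{\a_\nu,k}\to a_k,\qquad\sum_ka_k\le\frac\Lambda{1-\d}.
$$
By Lemma \ref{NORMS}(i) and Fatou's lemma, $\o_k(g;s)\le a_ks$ for all $s>0$. Consequently,
\begin{equation}\label{grad}
\|D_kM_tg\|_p\le a_k\qquad(t>0,\ k=1,\dots,n).
\end{equation}

Put $b_k=a_k+\d$, $S=\sum b_k$, and
$$
\E(u)=\sum_k(S/b_k)^{p-1}\|D_ku\|_p^p .
$$
This functional has the form required in Lemma \ref{CHOQUET}. By Jensen's inequality, $(\sum\|D_ku\|_p)^p\le\E(u)$, so that $\capa(\,\cdot\,;W^1_p)\le\capa_\E$. By \eqref{grad}, $\E(M_tg)\le S^p$. Hence, for
\begin{equation}\label{setN}
N=\{x\in E:\ M_{2^{-j}}g(x)\not\to1\},
\end{equation}
Lemma \ref{CHOQUET} yields
\begin{equation}\label{lower}
\capa(E\setminus N;W^1_p)^{1/p}\le S\le\frac\Lambda{1-\d}+n\d.
\end{equation}
By Lemma \ref{KEY}, $\dim N\le n-p$. Since $\d$ is arbitrary, $\capa_*(E;W^1_p)\le\Lambda^p$.
\end{proof}

If $E$ is open, then $g=1$ almost everywhere on $E$ and the set \eqref{setN} is empty. So \eqref{K1} is recovered. The same conclusion holds under a much weaker local condition.

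\begin{cor}\label{THICK}
Let $1<p<n$ and $1\le q\le\infty$. Suppose that for each $x\in E$ there is $d>n-p$ such that
\begin{equation}\label{thick}
\varlimsup_{r\to0}r^{-d}\,\H^d_\infty(E\cap B(x,r))>0.
\end{equation}
Then $J_{p,q}(\a,E)\to\capa(E;W^1_p)$ as $\a\to1-$. In particular, this holds for every connected set if $n-1<p<n$.
\end{cor}
\begin{proof}
We keep the notation of the last proof and may assume $\Lambda<\infty$. The set function $\capa(\,\cdot\,;W^1_p)^{1/p}$ is subadditive. Hence, by \eqref{lower}, it suffices to show that the set \eqref{setN} has zero Sobolev capacity.

Since $p>1$, \eqref{grad} implies $g\in W^1_p$. Therefore there is a set $Z$ of zero Sobolev capacity such that for $x\notin Z$ the means of $g$ over $B(x,r)$ tend to a limit $g^\circ(x)$, and
$$
r^{p-n}\int_{B(x,r)}|\nabla g|^p\,dy\to0\qquad(r\to0)
$$
(see \cite[Sections 2.4.3, 4.7, 4.8]{EG}). Fix $x\in E\setminus Z$ and a function $\eta\in C_0^\infty$ equal to $1$ on $B(0,2)$. By the Poincar\'e inequality, the functions
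$$
u_r(y)=\eta(y)\,(g(x+ry)-g^\circ(x))
$$
tend to $0$ in $W^1_p$ as $r\to0$. In particular, $M_1u_r\to0$ uniformly and $M_tg(x)\to g^\circ(x)$ as $t\to0$.

Suppose that $x\in N$, so that $2\l:=1-g^\circ(x)>0$. Let $r=2^{-i}$. If $|y|<1$ and $x+ry\in E\setminus N$, then $M_{2^{-j}}u_r(y)\to2\l$ as $j\to\infty$. Lemma \ref{OSC} with $\b=t=1$ gives, for large $i$,
$$
r^{-d}\H^d_\infty((E\setminus N)\cap B(x,r))\le c\,\l^{-p}\|\nabla u_r\|_p^p\to0.
$$
As $\H^d_\infty(N)=0$, this contradicts \eqref{thick}. Thus $N\subset Z$.

Finally, let $E$ be connected and contain more than one point. For small $r$ the map $y\mapsto|y-x|$ sends $E\cap B(x,r)$ onto $[0,r)$, so \eqref{thick} holds with $d=1$. A single point has zero capacity.
\end{proof}

\begin{rem}
For compact sets, the limit \eqref{main} can take any finite value $a\ge0$ while the Sobolev capacity is arbitrarily large. Let $K_0$ be a compact set of dimension $n-p$ and of positive Sobolev capacity: a sphere if $p=1$, and a Cantor set as in \cite[Remark 3.2]{K} if $p>1$. Let $B$ be a closed ball (or a point) with $\capa(B;W^1_p)=a$. By dilation, the interior of $B$ has the same capacity. Hence $\capa_*(B\cup\l K_0;W^1_p)=a$ for all $\l>0$, whereas $\capa(B\cup\l K_0;W^1_p)\to\infty$ as $\l\to\infty$.
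\end{rem}

Now let $\Capa_{\a,p}$ and $\Capa_p$ be the capacities defined by the functionals
$$
|f|_\a^p=\int_{\R^n}\!\int_{\R^n}\frac{|f(x+h)-f(x)|^p}{|h|^{n+\a p}}\,dx\,dh
\qquad\text{and}\qquad\int_{\R^n}|\nabla f|^p\,dx .
$$
These are the capacities considered in \cite{COR,F}.

\begin{teo}\label{GAG}
Let $1\le p<n$ and $\kappa=p^{-1}\int_{S^{n-1}}|\xi_1|^p\,d\xi$. For every $E\subset\R^n$,
$$
\lim_{\a\to1-}(1-\a)\Capa_{\a,p}(E)=\kappa\min\{\Capa_p(E\setminus N):\ \dim N\le n-p\}.
$$
\end{teo}
\begin{proof}
Put $\langle f\rangle_\a=(1-\a)^{1/p}|f|_\a$ and $\Delta_hf=f(\cdot+h)-f$. Then
$$
\langle f\rangle_\a^p=(1-\a)\int_0^\infty s^{-\a p}\,\Omega(f;s)^p\,\frac{ds}s,\qquad
\Omega(f;s)^p=\int_{S^{n-1}}\|\Delta_{s\xi}f\|_p^p\,d\xi .
$$
Clearly $\Omega\le c\,\o$. For $|h|\le t$, averaging the inequality $\|\Delta_hf\|_p\le\|\Delta_yf\|_p+\|\Delta_{h-y}f\|_p$ over $|y|\le t$ gives $\o(f;t)\le c\int_0^2\Omega(f;st)\,ds$. By Minkowski's inequality, $\langle f\rangle_\a$ is therefore equivalent to $[f]_\a$ with $q=p$, uniformly for $1/2\le\a<1$. Moreover, $\langle\cdot\rangle_\a$ behaves like $[\cdot]_\a$ under mollification, truncation, taking maxima and almost everywhere convergence. So Lemma \ref{ADM} and equality \eqref{null} hold for it, with the same proofs.

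For $u\in W^1_p$ we have $\Omega(u;s)^p\le\min(p\kappa s^p\|\nabla u\|_p^p,\ c\|u\|_p^p)$. Splitting the integral at $s=1$, we get
$$
\langle u\rangle_\a^p\le\kappa\|\nabla u\|_p^p+c\,(1-\a)\|u\|_p^p\qquad(1/2\le\a<1).
$$
Applied to $u=T_\d f$ as in the proof of Theorem \ref{MAIN}, this gives the upper estimate.

Let $\Lambda^p<\infty$ be the lower limit of $(1-\a)\Capa_{\a,p}(E)$. As before, we obtain $g_\nu\in\A(E)$ converging almost everywhere to $g\in L^p$, with $\varlimsup\langle g_\nu\rangle_{\a_\nu}\le\Lambda/(1-\d)$. We use the mollification argument from \cite{Br}. Fix $t,R,\eta>0$. The second derivatives of $M_tg_\nu$ are uniformly bounded, and $\nabla M_tg_\nu\to\nabla M_tg$ locally uniformly. By Taylor's formula, there is $s_0>0$ such that for $s<s_0$ and large $\nu$
$$
\Omega(g_\nu;s)^p\ge\Omega(M_tg_\nu;s)^p\ge s^p\Big(p\kappa\int_{|x|<R}|\nabla M_tg|^p\,dx-\eta\Big).
$$
Since $(1-\a)\int_0^{s_0}s^{(1-\a)p-1}ds\to1/p$, it follows that $\kappa\|\nabla M_tg\|_p^p\le\Lambda^p(1-\d)^{-p}$ for all $t$. Lemma \ref{KEY} and Lemma \ref{CHOQUET} with the Euclidean norm complete the proof.
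\end{proof}

\section{The limit as $\a\to1$ for $p=n$}

In this section $p=n$ and $1/n'=1-1/n$. Denote by $|x|_{n'}$ the $\ell^{n'}$-norm of $x\in\R^n$, and by
$$
V_n=\frac{(2\Gamma(2-1/n))^n}{(n-1)!}
$$
the volume of its unit ball. For a measurable function $\psi\ge0$ on $(0,\infty)$ put
$$
w_\psi(\tau)=\Big(\int_{\max(\tau,0)}^\infty\psi(\s)^n\,d\s\Big)^{1/n},\qquad
\Phi_q(\psi)=q^{1/q}\|e^\tau w_\psi(\tau)\|_{L^q(\R)},
$$
and let
$$
\mu_{n,q}=\inf\Big\{\Phi_q(\psi)^n:\ \int_0^\infty\psi(\s)\,d\s=1\Big\}.
$$

\begin{lem}
We have $1/n\le\mu_{n,q}<\infty$. Moreover, $\mu_{1,q}=1$, $\mu_{n,\infty}=1/n$, and $\mu_{n,n}=(n')^{n-1}$ for $n\ge2$.
\end{lem}
\begin{proof}
Finiteness is clear. Since $w_\psi$ is non-increasing, $\Phi_\infty\le\Phi_q$. If $n=1$, then $\Phi_\infty(\psi)\ge w_\psi(0)=1$, and $\Phi_q(\psi)\to1$ as the support of $\psi$ shrinks to $0$. Let $n\ge2$. By H\"older's inequality and Fubini's theorem,
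$$
1\le\int_0^\infty e^{(n-1)\s}\psi^n\,d\s=w_\psi(0)^n+(n-1)\int_0^\infty e^{(n-1)\tau}w_\psi^n\,d\tau\le n\,\Phi_\infty(\psi)^n,
$$
with equality for $\psi(\s)=e^{-\s}$. Finally, $\Phi_n(\psi)^n=\int_0^\infty e^{n\s}\psi^nd\s\ge(n')^{n-1}$ by H\"older's inequality, with equality for $\psi(\s)=n'e^{-n'\s}$.
\end{proof}

Let $u^*$ denote the non-increasing rearrangement of $u$ on $(0,\infty)$. We shall use the P\'olya--Szeg\H o inequality for convex symmetrization \cite{AFTL} (see also \cite{VS}) in the following case. If $n\ge2$, $0\le u\in W^1_n(\R^n)$ and $u^\star(x)=u^*(V_n|x|_{n'}^n)$, then $u^\star\in W^1_n$ and
$$
\sum_k\|D_ku^\star\|_n^n\le\sum_k\|D_ku\|_n^n .
$$
The gradient of $|x|_{n'}$ has $\ell^n$-norm $1$. Hence, by symmetry, a function $f(x)=U(\log|x|_{n'})$ satisfies
\begin{equation}\label{radial}
\|D_kf\|_n^n=V_n\int_\R|U'(\rho)|^n\,d\rho\qquad(k=1,\dots,n).
\end{equation}
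A diagonal linear change of variables with determinant $1$ preserves $u^*$ and $\prod\|D_ku\|_n$, and it can make all the norms $\|D_ku\|_n$ equal. It follows that $U(\rho)=u^*(e^{n\rho})$ is locally absolutely continuous and
\begin{equation}\label{PS}
V_n\int_\R|U'|^n\,d\rho\le\prod_k\|D_ku\|_n\le\Big(\frac1n\sum_k\|D_ku\|_n\Big)^n.
\end{equation}

\begin{teo}\label{CRIT}
Let $n\ge1$, $1\le q\le\infty$, and let $E\subset\R^n$ be bounded. If $\dim E=0$, then $J_{n,q}(\a,E)=0$ for all $0<\a<1$. If $\dim E>0$, then
$$
\lim_{\a\to1-}\frac{J_{n,q}(\a,E)}{(1-\a)^{n-1}}=n^nV_n\,\mu_{n,q}.
$$
\end{teo}
\begin{proof}
The first assertion follows from \eqref{null}. Let $\dim E>0$. Write $\e=1-\a$ and
$$
W_k(f;\tau)=\e^{-1/n'}\,\frac{\o_k(f;t)}t,\qquad\text{where}\quad t=e^{\tau/\e}.
$$
This change of variable gives
\begin{equation}\label{change}
\e^{-1/n'}[f]_\a=(\a q)^{1/q}\sum_k\|e^\tau W_k(f;\tau)\|_{L^q(\R)}.
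\end{equation}

We first prove the upper estimate. Since $J(\a,\l E)=\l^{n\e}J(\a,E)$, we may assume that $E\subset\{|x|_{n'}<1\}$. Truncation shows that in the definition of $\mu_{n,q}$ it suffices to take bounded $\psi$ vanishing on some interval $(L,\infty)$. For such $\psi$ with integral $1$, set
$$
v(\s)=\int_{\max(\s,0)}^\infty\psi(s)\,ds,\qquad f(x)=v(\e\log|x|_{n'}).
$$
Then $f\in\A(E)$. Fix $\d>0$. Given $\tau$, write $f=f_1+f_2$ with $f_1=\min(f,v(\tau-\d))$. By \eqref{radial},
$$\|D_kf_1\|_n=\e^{1/n'}V_n^{1/n}w_\psi(\tau-\d).$$
Further, $0\le f_2\le1$ and $f_2(x)=0$ for $|x|_{n'}\ge e^{\min(\tau-\d,L)/\e}$. If $\tau\le0$, then $f_2\equiv0$. Thus \eqref{elem} yields
$$
W_k(f;\tau)\le V_n^{1/n}\Big(w_\psi(\tau-\d)+2\e^{-1/n'}e^{-\max(\d,\tau-L)/\e}\chi_{(0,\infty)}(\tau)\Big).
$$
The second term, multiplied by $e^\tau$, tends to $0$ in $L^q(\R)$ as $\e\to0$. By \eqref{change} and Lemma \ref{ADM},
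$$
\varlimsup_{\a\to1-}\e^{-1/n'}J(\a,E)^{1/n}\le n\,V_n^{1/n}e^\d\,\Phi_q(\psi).
$$
Since $\d$ and $\psi$ are arbitrary, the upper estimate follows.

Now let $\Lambda$ be the lower limit of $\e^{-1/n'}J(\a,E)^{1/n}$; we have just shown that it is finite. Choose $\a_\nu=1-\e_\nu\to1$ and $f_\nu\in\A(E)$ with $\e_\nu^{-1/n'}[f_\nu]_{\a_\nu}\to\Lambda$. We may assume that $f_\nu\to f$ almost everywhere. As $\dim E>0$, Lemma \ref{KEY} shows that
\begin{equation}\label{point}
M_{2^{-j}}f(x_0)\to1\quad\text{for some }x_0\in E.
\end{equation}
The Steklov means $S_tg(x)=t^{-n}\int_{[0,t]^n}g(x+y)\,dy$ satisfy
\begin{equation}\label{stek}
\|D_kS_tg\|_n\le\o_k(g;t)/t,\qquad\|S_tg-g\|_n\le\o(g;t).
\end{equation}

If $n=1$, then
$$2\sup S_tf_\nu\le\|(S_tf_\nu)'\|_1\le\theta(\a_\nu)t^{-\e_\nu}[f_\nu]_{\a_\nu}.$$
Hence $2S_tf\le\Lambda$ for all $t$, and $2f\le\Lambda$ almost everywhere. By \eqref{point}, $\Lambda\ge2$, as required.

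Let $n\ge2$. Put $W_\nu(\tau)=\sum_kW_k(f_\nu;\tau)$, with $\e=\e_\nu$. By Lemma \ref{NORMS}(i), $W_\nu(\tau)\le Ae^{-\tau}$, where $A$ is independent of $\nu$ and $\tau$. Also $\o(f_\nu;t)\to0$ for each $t$, so $f$ is constant. By \eqref{point}, $f=1$, and therefore
\begin{equation}\label{one}
f_\nu^*(1)\to1.
\end{equation}
We pass to logarithmic variables, in the spirit of Moser \cite{Mo}. Set
$$
v_\nu(\s)=f_\nu^*(e^{n\s/\e_\nu}),\qquad v_{\nu,\tau}(\s)=(S_tf_\nu)^*(e^{n\s/\e_\nu}),\quad t=e^{\tau/\e_\nu}.
$$
By \eqref{PS} and \eqref{stek},
\begin{equation}\label{energy}
nV_n^{1/n}\|v_{\nu,\tau}'\|_{L^n(\R)}\le W_\nu(\tau)\le Ae^{-\tau}.
\end{equation}
Rearrangement does not increase distances in $L^n$. So \eqref{stek} also gives
$$
\frac n{\e_\nu}\int_\R|v_\nu-v_{\nu,\tau}|^ne^{n\s/\e_\nu}\,d\s\le\o(f_\nu;t)^n=\e_\nu^{n-1}e^{n\tau/\e_\nu}W_\nu(\tau)^n,
$$
whence
\begin{equation}\label{close}
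\|v_\nu-v_{\nu,\tau}\|_{L^n(\tau,\infty)}\le\e_\nu Ae^{-\tau}.
\end{equation}
Let $I_j=\int_j^{j+1}v_\nu\,d\s$. Using \eqref{energy} and \eqref{close} with $\tau=j$, we get
$$
I_j-I_{j+1}\le2Ae^{-j}+\int_j^{j+2}|v'_{\nu,j}|\,d\s\le cAe^{-j}.
$$
For fixed $\nu$ we have $I_j\to0$, because $f_\nu\in L^n$. Summation gives
\begin{equation}\label{decay}
v_\nu(j+1)\le I_j\le cAe^{-j}\qquad\text{for all }\nu\text{ and }j\ge0.
\end{equation}

By Helly's theorem, we may assume that $v_\nu$ converges everywhere to a non-increasing function $v$. By \eqref{one} and \eqref{decay}, $v=1$ on $(-\infty,0]$ and $v(+\infty)=0$. By \eqref{close}, $v_{\nu,\tau}\to v$ in $L^n_{\rm loc}(\tau,\infty)$ for each $\tau\in\R$. Since $n>1$, \eqref{energy} and weak compactness show that $v$ is locally absolutely continuous on $\R$, and that $\psi=-v'$ satisfies
$$
\int_0^\infty\psi\,d\s=1,\qquad nV_n^{1/n}w_\psi(\tau)\le\varliminf_{\nu\to\infty}W_\nu(\tau)\quad(\tau\in\R).
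$$
Finally, \eqref{change}, Minkowski's inequality and Fatou's lemma yield
$$
\Lambda\ge q^{1/q}\varliminf_{\nu\to\infty}\|e^\tau W_\nu(\tau)\|_{L^q(\R)}\ge nV_n^{1/n}\Phi_q(\psi)\ge n(V_n\mu_{n,q})^{1/n}.\qedhere
$$
\end{proof}

\begin{rem}
For example, $J_{2,2}(\a,E)\sim8\pi(1-\a)$ for every bounded planar set of positive dimension. Boundedness cannot be dropped from Theorem \ref{CRIT}, since $J_{n,q}(\a,\R^n)=\infty$ by Lemma \ref{ADM}.
\end{rem}

\section{The limit as $\a\to0$}

Let $\m(E)$ be the infimum of $\sum l_i^n$ over those coverings of $E$ by cubes for which $\sum l_i^d<\infty$ for some $d<n$. If there is no such covering, put $\m(E)=\infty$. For such a covering, $\sum l_i^d\to\sum l_i^n$ as $d\to n-$. Also, $\sum l_i^n\le(\sum l_i^d)^{n/d}$ for every covering and $0<d<n$. Hence
$$
\m(E)=\lim_{d\to n-}\H^d_\infty(E).
$$
The set function $\m$ is monotone and finitely subadditive. Any finite number of cubes of a covering lie in $P_R=[-R,R)^n$ for large $R$, and the remaining ones cover $E\setminus P_R$. Therefore
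\begin{equation}\label{exh}
\m(E\cap P_R)\to\m(E)\quad(R\to\infty)\qquad\text{if }\m(E)<\infty.
\end{equation}

\begin{lem}\label{STOP}
Let $f\in\A(E)$ and $[f]_\a<\infty$ for some $0<\a<1$. If $P$ is a union of half-open dyadic cubes of edge $1$, then $\m(E\cap P)\le\int_Pf^p\,dx$.
\end{lem}
\begin{proof}
For $j\ge0$ let $f_j(x)$ be the mean of $f$ over the half-open dyadic cube of edge $2^{-j}$ containing $x$. By Jensen's inequality and Lemma \ref{NORMS}(i),
\begin{equation}\label{dyad}
\|f_j-f\|_p\le c\,\o(f;2^{-j})\le C2^{-j\a}.
\end{equation}
For $1/2<\l<1$ put
$$
U_j(\l)=\{x\in P:\ f_j(x)>\l,\ \ f_i(x)\le\l\ \text{for }0\le i<j\}.
$$
These sets are disjoint, and $U_j(\l)$ is a union of dyadic cubes of edge $2^{-j}$. Together these cubes cover $E\cap P$, because for $x\in E$ we have $f_j(x)=1$ for large $j$. Each of them satisfies $\l^p|Q|\le\int_Qf^p$. Thus their total volume is at most $\l^{-p}\int_Pf^p$.

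For $j\ge1$, the inequalities of H\"older and Chebyshev and \eqref{dyad} give
$$
\int_{1/2}^1|U_j(\l)|\,d\l\le\int_{\{f_j>1/2\}}|f_j-f_{j-1}|\,dx\le(2\|f\|_p)^{p-1}\,3C\,2^{-j\a}.
$$
Hence $\sum_j2^{j\a/2}|U_j(\l)|<\infty$ for almost all $\l$. This sum is exactly $\sum l_i^{n-\a/2}$ for our covering. So $\m(E\cap P)\le\l^{-p}\int_Pf^p$ for almost all $\l$, and we let $\l\to1$.
\end{proof}

\begin{teo}\label{ZERO}
Let $1\le p<\infty$ and $1\le q\le\infty$. For every set $E\subset\R^n$,
$$
\lim_{\a\to0+}J_{p,q}(\a,E)=2n^p\,\m(E),
$$
the value $+\infty$ being allowed.
\end{teo}
\begin{proof}
Take a covering of $E$ with $\sum l_i^d<\infty$ for some $d<n$. Increasing $d$, we may assume that $d=n-\b p>0$ with $0<\b\le1$. Let $g$ be given by Lemma \ref{COVER}. Apply Lemma \ref{ADM} and Lemma \ref{NORMS}(iii) with $b_k=2^{1/p}\|g\|_p$, which is allowed by \eqref{elem}. We obtain
$$
\varlimsup_{\a\to0+}J(\a,E)\le2n^p\|g\|_p^p\le2n^p(1+\d)^n\sum l_i^n.
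$$
This proves the upper estimate.

Suppose now that $\Lambda=\varliminf_{\a\to0+}J(\a,E)^{1/p}$ is finite. Choose $\a_\nu\to0$ with $\a_\nu p\le n/2$, and $f_\nu\in\A(E)$ with finite $[f_\nu]_{\a_\nu}\to\Lambda$. Lemma \ref{STOP} with $P=\R^n$ shows that $\m(E)<\infty$. Put $g_\nu=T_\d f_\nu$. By Lemma \ref{NORMS}(ii), $\int g_\nu\,dx\le b$ with $b$ independent of $\nu$.

Fix positive integers $R$ and $m$. The cubes $P_R\pm2Rie_k$, $1\le i\le m$, are disjoint. So for each $\nu$ and $k$ there is $s\in\{2R,4R,\dots,2Rm\}$ such that
$$
\int_{P_R}\big(g_\nu(x+se_k)+g_\nu(x-se_k)\big)\,dx\le\frac bm.
$$
The cubes $P_R$ and $P_R-se_k$ are disjoint, and $|y-z|^p\ge y^p-pz$ for $y,z\in[0,1]$. Therefore
$$
\begin{aligned}
\o_k(g_\nu;2Rm)^p&\ge\int_{P_R}\big(|g_\nu(x)-g_\nu(x+se_k)|^p+|g_\nu(x)-g_\nu(x-se_k)|^p\big)\,dx\\
&\ge2\int_{P_R}g_\nu^p\,dx-\frac{pb}m\ge2\,\m(E\cap P_R)-\frac{pb}m,
\end{aligned}
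$$
where the last step uses Lemma \ref{STOP}. By Lemma \ref{NORMS}(i),
$$
n\Big(2\,\m(E\cap P_R)-\frac{pb}m\Big)_+^{1/p}\le\theta(\a_\nu)(2Rm)^{\a_\nu}\frac{[f_\nu]_{\a_\nu}}{1-\d}.
$$
Let successively $\nu\to\infty$, $m\to\infty$, $R\to\infty$ and $\d\to0$. By \eqref{exh}, we get $2n^p\m(E)\le\Lambda^p$.
\end{proof}

\begin{rem}
For compact $K$ finite coverings suffice, so $\m(K)=|K|$ and we recover \eqref{K0}. For a bounded measurable set, $|E|\le\m(E)\le|\overline E|$.

The second inequality can be an equality for an open set of much smaller measure. Let $0<\d<1/2$. In each dyadic subcube of $[0,1)^n$ of edge $2^{-j}$ take the concentric open cube of edge $\d j^{-2}2^{-j}$. Let $G_j$ be the union of these cubes, and let $G=\bigcup_{j\ge1}G_j$. Then $|G|\le2\d$ and $|\overline G|=1$. If $f\in\A(G)$ and $[f]_\a<\infty$ for some $\a$, then by \eqref{dyad}
$$
\int_{[0,1)^n}|1-f_j|^p\,dx=(j^2/\d)^n\int_{G_j}|f-f_j|^p\,dx\to0 .
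$$
Thus $f=1$ almost everywhere on $[0,1)^n$, and Lemma \ref{COVER} implies $\m(G)\ge1$. Consequently, $J_{p,q}(\a,G)\to2n^p$ as $\a\to0$, for all $p$ and $q$.
\end{rem}

\end{document}
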